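\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{Critical graphs and large induced forests\\ in planar graphs of girth 4 or 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free planar graph of order $n$ has an induced forest of order at least $\frac{7n+4}{12}$. The best earlier bounds were $\frac{5n}{9}$, due to Le, and $\frac{4n+3}{7}$ in the bipartite case, due to Wang, Xie and Yu. For planar graphs of girth at least $5$ and order $n\ge 2$ we obtain $\frac{84n+70}{125}$, which raises the best known leading coefficient above $\frac23$. Both proofs study the graphs that are minimal for their decycling number.
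\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is a \emph{decycling set}, or \emph{feedback vertex set}, if it meets every cycle. We write $\phi(G)$ for the least size of such a set and $a(G)$ for the largest order of an induced forest, so that $a(G)=|V(G)|-\phi(G)$.

Albertson and Berman~\cite{AB} conjectured that an induced forest can always cover half of the vertices of a planar graph. This was refuted in 2026 by Jung~\cite{Jung} and by Makarov~\cite{Makarov}. The optimal proportion lies between $\frac25$~\cite{Borodin} and $\frac{25}{52}$~\cite{CGJ}. For planar graphs without triangles, the central question is the following.

\begin{conj}[Akiyama and Watanabe~\cite{AW}, Albertson and Haas~\cite{AH}]\label{conj4}
If $G$ is a bipartite planar graph of order $n$, then $a(G)\ge\frac{5n}{8}$.
\end{conj}

The cube has $a(G)=5$, so the constant cannot be larger. The same bound is expected for all triangle-free planar graphs~\cite{Le}. Alon, Mubayi and Thomas~\cite{AMT} proved $a(G)\ge n-\frac m4$ for triangle-free graphs of order $n$ and size $m$. In the planar case, Salavatipour~\cite{Sal} obtained $\frac{17n+24}{32}$, and this was improved as follows.

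\begin{theo}[Dross, Montassier and Pinlou~\cite{DMP}]\label{dmp}
A triangle-free planar graph $G$ of order $n\ge1$ and size $m$ satisfies $a(G)\ge\max\{\frac{38n-7m}{44},\,n-\frac m4\}$ and $a(G)\ge\frac{6n+7}{11}$.
\end{theo}

The two strongest results known to us are more recent.

\begin{theo}[Le~\cite{Le}]
A triangle-free planar graph $G$ of order $n$ satisfies $a(G)\ge\frac{5n}{9}$.
\end{theo}

\begin{theo}[Wang, Xie and Yu~\cite{WXY}]
A bipartite planar graph $G$ of order $n\ge1$ satisfies $a(G)\ge\frac{4n+3}{7}$.
\end{theo}

Our main result, proved in Section~\ref{sec4}, improves on both.

\begin{theo}\label{main}
A triangle-free planar graph $G$ of order $n$ and size $m$ satisfies $a(G)\ge\frac{9n-m}{12}$.
\end{theo}

Equality holds for disjoint unions of cubes. The bound is larger than that of Theorem~\ref{dmp} whenever $m>\frac{3n}{2}$. Since $m\le 2n-4$ for $n\ge3$, and smaller graphs are forests, we get:

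\begin{cor}\label{comain}
A triangle-free planar graph $G$ of order $n\ge1$ satisfies $a(G)\ge\frac{7n+4}{12}$.
\end{cor}

For girth $5$, the dodecahedron plays the role of the cube.

\begin{conj}[Kowalik, Lu\v{z}ar and \v{S}krekovski~\cite{KLS}]\label{conj5}
If $G$ is a planar graph of order $n$ and girth at least $5$, then $a(G)\ge\frac{7n}{10}$.
\end{conj}

Dross, Montassier and Pinlou~\cite{DMP} proved the bound $\frac{44n+50}{69}$. Kelly and Liu~\cite{KL} and Shi and Xu~\cite{SX} raised it to $\frac{2n+2}{3}$ for $n\ge2$. Chen, Li and Wang~\cite{CLW} recently showed that $\phi(G)\le m/g$ for planar graphs of girth $g$, which gives the same value for $g=5$. In Section~\ref{sec5} we go slightly further.

\begin{theo}\label{main5}
A planar graph $G$ of order $n$, size $m$ and girth at least $5$ satisfies $a(G)\ge\frac{119n-21m}{125}$.
\end{theo}

Equality holds for disjoint unions of dodecahedra. Here $3m\le 5n-10$ for $n\ge4$, and smaller graphs are forests, so we get:

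\begin{cor}
A planar graph $G$ of order $n\ge2$ and girth at least $5$ satisfies $a(G)\ge\frac{84n+70}{125}$.
\end{cor}

We do not settle Conjecture~\ref{conj4} or Conjecture~\ref{conj5}. Table~\ref{tab} shows the gaps that remain.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
Planar graphs & In \cite{DMP} & Best earlier & This paper & Upper bound\\
\hline
Triangle-free & $\frac{6}{11}\approx0.545$ & $\frac59\approx0.556$ & $\frac7{12}\approx0.583$ & $\frac58$\\
Bipartite & $\frac{6}{11}\approx0.545$ & $\frac47\approx0.571$ & $\frac7{12}\approx0.583$ & $\frac58$\\
Girth at least $5$ & $\frac{44}{69}\approx0.638$ & $\frac23\approx0.667$ & $\frac{84}{125}=0.672$ & $\frac7{10}$\\
\hline
\end{tabular}
\caption{Bounds on the proportion of vertices that an induced forest can always cover.}\label{tab}
\end{table}

As in~\cite{Sal,DMP,Le}, we prove an inequality that is linear in $n$ and $m$. We prove it only for graphs that are minimal for their decycling number, in the spirit of the potential method for colour-critical graphs~\cite{KY}, and we use no discharging. The main tool is Lemma~\ref{key}. It is modelled on Nebesk\'y's formula for the maximum genus~\cite{Neb}. For subcubic graphs, the connection of decycling sets with matroid parity and maximum genus is classical~\cite{UKG,NSS}, and a related pairing argument is used in~\cite{CLW}. The separate treatment of cubes with few outgoing edges (Lemma~\ref{cube}) follows Le~\cite{Le}.

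\section{Proof of Theorem~\ref{main}}\label{sec4}

Graphs are finite and simple, except for the quotients defined below. We write $n(H)$ and $m(H)$ for the order and size of $H$. A \emph{$d$-vertex} has degree $d$, and a \emph{$d^+$-vertex} has degree at least $d$. For $g\in\{4,5\}$, let $\cP_g$ be the class of planar graphs of girth at least $g$.

An \emph{optimal set} of $H$ is a decycling set of size $\phi(H)$. A graph $H$ is \emph{critical} if it is connected, contains a cycle, and every proper subgraph has a smaller decycling number. Subdividing an edge, or undoing a subdivision, affects neither $\phi$ nor criticality. The \emph{excess} of $H$ is
\[
\eps(H)=12\phi(H)-3m(H)+n(H).
\]
The cube has excess $8$, and a cycle of length $l$ has excess $12-2l$. We shall prove the following statement.

\begin{theo}\label{gen}
Every critical graph in $\cP_4$ other than the cube has excess at most $6$.
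\end{theo}

The next lemma reduces Theorem~\ref{main} to Theorem~\ref{gen}.

\begin{lemm}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item Every graph $K$ has vertex-disjoint critical subgraphs whose decycling numbers sum to $\phi(K)$.
\item Every vertex of a critical graph lies in an optimal set.
\item Every critical graph is $2$-connected.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), take the components of a minimal subgraph with decycling number $\phi(K)$. For (b), note that deleting a vertex lowers $\phi$ by exactly one.

For (c), let the critical graph $K$ be the union of two graphs $K_1,K_2$, each with an edge, that share only a vertex $z$. If $z$ lies in an optimal set of $K_1$, then $\phi(K)\le\phi(K_1)+\phi(K_2-z)$. Otherwise $\phi(K_1-z)=\phi(K_1)$, and $\phi(K)\le\phi(K_1-z)+\phi(K_2)$. In both cases the right-hand side is the decycling number of a proper subgraph of $K$, a contradiction.
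\end{proof}

Indeed, a critical graph $H\in\cP_4$ has $m(H)\le2n(H)-4$, so Theorem~\ref{gen} gives
\[
12\phi(H)\le 3m(H)-n(H)+8\le m(H)+3n(H).
\]
Summing over the subgraphs given by Lemma~\ref{basic}(a), we get $12\phi\le m+3n$ for every graph in $\cP_4$. This is Theorem~\ref{main}.

\medskip
We begin with three lemmas on arbitrary critical graphs. Let $H$ be a critical proper subgraph of a critical graph $K$. A \emph{link} of $H$ is an edge of $E(K)\setminus E(H)$ with an end in $H$. The ends of links that lie in $H$, counted with multiplicity, are the \emph{ports} of $H$. Their number is denoted by $d(H)$. As $K$ is $2$-connected, every component of $K-V(H)$ is joined to $H$ by at least two links.

\begin{lemm}\label{ports}
For every optimal set $S$ of $H$, some cycle of $K-S$ uses a link of $H$; in particular, some component of $H-S$ contains at least two ports. Hence $d(H)\ge3$, and if $d(H)=3$ then the ports are three distinct vertices.
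\end{lemm}

\begin{proof}
If no such cycle exists, then $\phi(K)\le\phi(H)+\phi(K-V(H))$. The right-hand side is the decycling number of the proper subgraph obtained by deleting the links, a contradiction. For the last sentence, choose $S$ to contain a port of largest multiplicity, by Lemma~\ref{basic}(b).
\end{proof}

A \emph{decomposition} of a critical graph $K$ is a family of vertex-disjoint critical subgraphs, called \emph{pieces}, whose decycling numbers sum to $\phi(K)-1$ and which leave some vertex uncovered. The uncovered vertices are \emph{free}. If $U$ is a single vertex, or a pair of vertices contained in no optimal set, then $\phi(K-U)=\phi(K)-1$. By Lemma~\ref{basic}(a) there is then a decomposition in which the vertices of $U$ are free.

Give each piece $H$ a \emph{capacity} $\kappa(H)\in\{1,2\}$ such that any $\kappa(H)$ vertices of $H$ lie in a common optimal set of $H$. Capacity $1$ is always allowed. Free vertices have capacity $0$. The \emph{quotient} $Q$ is the multigraph obtained from $K$ by contracting the edges of all pieces, keeping loops and parallel edges. A piece $H$ becomes a vertex of degree $d(H)$ in $Q$. Let $y$ be the number of free vertices, and put
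\[
j=m(Q)-n(Q)-\sum_{H}\kappa(H),\qquad D=\sum_{x\text{ free}}(d_K(x)-2).
\]
Sums over $H$ always run over the pieces. Every term of $D$ is nonnegative. Adding up the degrees of $Q$ gives
\begin{equation}\label{deg}
2j=D+\sum_H\bigl(d(H)-2-2\kappa(H)\bigr).
\end{equation}

\begin{lemm}\label{key}
Every decomposition of a critical graph has $j\ge0$.
\end{lemm}

\begin{proof}
For a subgraph $Z$ of $Q$, let $\kappa(Z)$ be the total capacity of its vertices, and let $f(Z)=m(Z)-n(Z)-\kappa(Z)$. Suppose that $f(Q)=j<0$. Choose a subgraph $Z$, possibly empty, that maximizes $f$ and is inclusion-maximal with this property. Then $f(Z)\ge0$, so $Z\ne Q$.

Contract the edges of $Z$ to obtain $Q'$, and give capacity $0$ to the vertices that represent components of $Z$. Let $Y$ be a connected subgraph of $Q'$ with at least one edge, and suppose that $c$ of its vertices represent components of $Z$. Adding the edges of $Y$ and their ends to $Z$ changes $f$ by $f(Y)+c$. This change is negative by the choice of $Z$, so
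\begin{equation}\label{sparse}
m(Y)\le n(Y)-1+\kappa(Y).
\end{equation}

We claim that $E(Q')$ can be partitioned into a forest $F$ and sets $L_x$, for $x\in V(Q')$, where $L_x$ consists of at most $\kappa(x)$ edges incident with $x$. The matroid partition theorem~\cite{EF} states that the common ground set of finitely many matroids can be partitioned into one independent set of each if and only if every subset $A$ has size at most the sum of its ranks. So we must check that
\[
|A|\le r(A)+\sum_x\min\{\kappa(x),|A_x|\}\qquad\text{for all }A\subseteq E(Q'),
\]
where $r$ is the graphic rank and $A_x$ is the set of edges of $A$ incident with $x$. Let $A$ be a minimal set for which this fails. If $1\le|A_x|\le\kappa(x)$ for some $x$, then it also fails for $A\setminus A_x$. Hence the minimum equals $\kappa(x)$ at every vertex incident with $A$. Summing~\eqref{sparse} over the components of $A$ now shows that the inequality holds for $A$. This contradiction proves the claim.

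Let $K_Z$ be the subgraph of $K$ formed by the pieces, free vertices and edges of $Z$. Take an optimal set of $K_Z$ and, for each piece $H$ outside $Z$, an optimal set of $H$ that meets every edge of $L_H$. Let $S$ be the union of these sets. Since $Z$ misses an edge of $Q$, the disjoint union of $K_Z$ and the pieces outside $Z$ is a proper subgraph of $K$. Thus $|S|<\phi(K)$, and $K-S$ has a cycle. This cycle lies neither in $K_Z$ nor in a piece, so it uses edges of $Q'$. Those edges form a closed trail of $Q'$ contained in the forest $F$, which is impossible.
\end{proof}

\begin{lemm}\label{rank}
Every critical graph $K$ satisfies $2\phi(K)\le m(K)-n(K)+2$. In particular, if $K$ is subcubic and has $n_3$ vertices of degree $3$, then $\phi(K)\le\lfloor n_3/4\rfloor+1$.
\end{lemm}

\begin{proof}
Let $\delta(K)=m(K)-n(K)+2-2\phi(K)$. For a decomposition with all pieces of capacity $1$, we have $\delta(K)=j+\sum_H\delta(H)$. So $\delta(K)\ge0$ by Lemma~\ref{key} and induction. In the subcubic case, $m(K)-n(K)=n_3/2$.
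\end{proof}

We need two properties of the cube, whose decycling number is $3$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Any two vertices lie in a common optimal set.
\item\label{C2} For every face $F$ and every vertex $x$, there is an optimal set that contains $x$ and the two vertices of $F$ in the colour class of $x$, and that separates the other two vertices of $F$ from each other.
\end{enumerate}
Deleting three vertices of one colour class leaves a claw and an isolated vertex, and the latter is adjacent to the three deleted vertices. This gives \ref{C2}, and \ref{C1} for vertices of the same colour. Deleting two vertices of different colours leaves a $6$-cycle or a $2\times3$ grid, and one more vertex decycles either graph.

\begin{lemm}\label{cube}
If a cube $H$ is a proper subgraph of a critical graph $K\in\cP_4$, then $d(H)\ge6$.
\end{lemm}

\begin{proof}
Fix a plane embedding of $K$. The faces of $H$ are $4$-cycles, so no link has both ends in $H$. Each component of $K-V(H)$ lies in a face of $H$. Suppose that $d(H)\le5$, so that there are at most two components. We find an optimal set $S$ of $H$ such that no cycle of $K-S$ uses a link, contrary to Lemma~\ref{ports}.

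Suppose first that there is one component, lying in the face $F$. If two vertices of $H$ each have at least two links, let $S$ contain both. Otherwise apply \ref{C2} to $F$ and a vertex with the most links. In either case, every component of $H-S$ contains at most one port.

Now suppose that there are two components $R_1$ and $R_2$, with two links and at most three links respectively. Let $x\in V(H)$ be an end of a link to $R_1$. If some vertex $x'$ has at least two links to $R_2$, let $S$ contain $x$ and $x'$. Otherwise apply \ref{C2} to $x$ and the face containing $R_2$. In either case at most one link to $R_1$ survives, and the surviving links to $R_2$ end in distinct components of $H-S$.
\end{proof}

We now start the proof of Theorem~\ref{gen}. Let $G$ be a counterexample for which $k=\phi(G)$ is minimum. Call a graph \emph{small} if it is critical, belongs to $\cP_4$, and has decycling number less than $k$. Theorem~\ref{gen} holds for small graphs.

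For the rest of this section, cubes have capacity $2$ and all other pieces have capacity $1$. The \emph{slack} of a piece $H$ is $\sigma(H)=3+3\kappa(H)-\eps(H)$. A cube has slack $1$, and any other small piece has slack $6-\eps(H)\ge0$. For a decomposition of a critical graph $K$, substituting $m(Q)=j+y+\sum_H(1+\kappa(H))$ in the definition of the excess gives
\begin{equation}\label{id}
\eps(K)=12-2y-X,\qquad\text{where } X=3j+\sum_H\sigma(H).
\end{equation}

\begin{lemm}\label{three}
Let $H$ be a critical proper subgraph of a critical graph $K\in\cP_4$. If $d(H)=3$ and $\phi(H)\le k-2$, then $\eps(H)\le4$.
\end{lemm}

\begin{proof}
The three ports are distinct by Lemma~\ref{ports}. Since $K$ is $2$-connected, the three links lead to a single component of $K-V(H)$. So adding to $H$ a new vertex $z$ adjacent to the three ports gives a planar graph. The ports do not form a triangle. Hence, if there are edges of $H$ between ports, some port is incident with all of them; in that case subdivide once the edge from $z$ to this port. The resulting graph $H^+$ belongs to $\cP_4$.

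Every optimal set of $H$ leaves two ports connected, so $\phi(H^+)=\phi(H)+1$. If we delete an edge $e$ of $H$ from $H^+$, then $z$ and an optimal set of $H-e$ decycle what remains. If we delete an edge of the new path from $z$ to a port, then an optimal set of $H$ containing another port does so. Thus $H^+$ is critical, and therefore small.

If no edge was subdivided, then $\eps(H)=\eps(H^+)-4\le4$. Otherwise $H^+$ is not the cube, and $\eps(H)=\eps(H^+)-2\le4$.
\end{proof}

The following observation will be used in most of the remaining lemmas.

\begin{obs}\label{scheme}
In a decomposition of a critical graph $K\in\cP_4$, at least $D-2j$ pieces have exactly three ports. Suppose moreover that $K$ is small, or that $K=G$ and there are at least two pieces. Then:
\begin{enumerate}[label=(\alph*)]
\item every piece with three ports has slack at least $2$;
\item $X\ge2$ if $D\ge1$, and $X\ge3$ if $D\ge2$;
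\item if $D\ge1$ and $X=2$, then one piece has three ports and slack $2$, and all other pieces have slack $0$.
\end{enumerate}
\end{obs}

\begin{proof}
By Lemmas~\ref{ports} and~\ref{cube}, the term of a piece in~\eqref{deg} is $-1$ if it has three ports, and nonnegative otherwise. This gives the first assertion. Under the extra hypothesis every piece has decycling number at most $k-2$, so (a) follows from Lemma~\ref{three}. Finally, either $j\ge1$ and $X\ge3$, or $j=0$ and at least $D$ pieces have three ports. This gives (b) and (c).
\end{proof}

A \emph{thread} in a critical graph other than a cycle is a maximal path of $2$-vertices. Its \emph{anchors} are the two $3^+$-vertices adjacent to it.

\begin{lemm}\label{thread}
Let $K$ be small.
\begin{enumerate}[label=(\alph*)]
\item If $K$ has a thread with $i$ vertices, then $\eps(K)\le8-2i$. The inequality is strict if an anchor of the thread is a $4^+$-vertex.
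\item If $K$ has two adjacent $2$-vertices, then $\eps(K)\le4$. If $K$ has a path of three $2$-vertices and is not a $4$-cycle, then $\eps(K)\le2$.
\item If $\eps(K)=6$, then any two $3^+$-vertices lie in a common optimal set.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Take a decomposition in which an anchor $p$ is free. No vertex of the thread lies on a cycle of $K-p$, so $y\ge i+1$. Also $D\ge d_K(p)-2$. Apply~\eqref{id} and Observation~\ref{scheme}(b).

(b) This follows from (a) and the value of the excess of a cycle.

(c) Otherwise both vertices are free in some decomposition. Then $y\ge2$ and $D\ge2$, so $\eps(K)\le12-4-3=5$.
\end{proof}

\begin{lemm}\label{cut}
Let $K$ be small or equal to $G$. Suppose that $V(K)$ is partitioned into two sets $V_1,V_2$, each inducing a subgraph with a cycle, and that at most two edges join $V_1$ to $V_2$. Then $\eps(K)\le4$.
\end{lemm}

\begin{proof}
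Let $K_i=K[V_i]$ and $\phi_i=\phi(K_i)$. By $2$-connectivity there are exactly two edges between $V_1$ and $V_2$, they have no common end, and each $K_i$ is connected. Let $x_i,x_i'$ be their ends in $V_i$. Criticality gives $\phi(K)>\phi_1+\phi_2$, and so $\phi(K)=\phi_1+\phi_2+1$. Consequently every optimal set of $K_i$ avoids some path of $K_i$ from $x_i$ to $x_i'$.

Let $K_i^+$ be obtained from $K_i$ by joining $x_i$ to $x_i'$ by a new path with two inner vertices. Then $K_i^+\in\cP_4$ and $\phi(K_i^+)=\phi_i+1<k$.

We check that $K_1^+$ is critical. Deleting an edge of the new path lowers $\phi$ to $\phi_1$. Now let $e\in E(K_1)$, and let $S$ be an optimal set of $K-e$, so that $|S|=\phi_1+\phi_2$. If $|S\cap V_2|=\phi_2$, then $K_2-S$ contains a path from $x_2$ to $x_2'$, and so $S\cap V_1$ decycles $K_1^+-e$. Otherwise $|S\cap V_1|\le\phi_1-1$, and $(S\cap V_1)\cup\{x_1\}$ decycles $K_1^+-e$. In both cases $\phi(K_1^+-e)\le\phi_1$.

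Hence $K_1^+$ is small, and so is $K_2^+$ by symmetry. Both have two adjacent $2$-vertices. By Lemma~\ref{thread}(b),
\[
\eps(K)=\eps(K_1^+)+\eps(K_2^+)-4\le4.\qedhere
\]
\end{proof}

We can now describe the $2$-vertices of small graphs that attain the bound.

\begin{lemm}\label{tight}
Let $K$ be small with $\eps(K)=6$, and let $u$ be a $2$-vertex of $K$ with neighbours $p$ and $q$. Then $p$ and $q$ are $3$-vertices. Moreover, either $K$ is a cube with one edge subdivided once, or $p$ and $q$ have the same neighbours.
\end{lemm}

\begin{proof}
We use induction on $\phi(K)$. The graph $K$ is not a cycle, and $p,q$ are $3$-vertices by Lemma~\ref{thread}(a). If $u$ is their only common neighbour, then replacing the path $puq$ by the edge $pq$ gives a small graph of excess $8$, which is the cube.

So let $w\ne u$ be a common neighbour, and let $p'$ and $q'$ be the third neighbours of $p$ and $q$. Suppose for a contradiction that $p'\ne q'$. Lemma~\ref{ports}, applied to the cycle $C=upwq$, shows that $w$ is a $3^+$-vertex.

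\smallskip
\emph{Case 1: $w$ is a $4^+$-vertex.} Take a decomposition in which $w$ is free. The vertices $p,u,q$ form a path of $2$-vertices in $K-w$, so they are either all free or all in one piece $H$. If they are free, then $y\ge4$ and $\eps(K)\le4$. Otherwise $H$ contains the path $p'puqq'$ and is not a $4$-cycle, so $\sigma(H)\ge4$ by Lemma~\ref{thread}(b). Since $D\ge2$, either $j\ge1$ or some piece other than $H$ has three ports. Thus $X\ge6$, and again $\eps(K)\le4$, a contradiction.

\smallskip
\emph{Case 2: $w$ is a $3$-vertex.} Let $w'$ be its third neighbour. As $K$ has no triangle, $w'\notin\{p',q'\}$. Take a decomposition in which $p$ is free. Then $u$ is free as well. By~\eqref{id} and Observation~\ref{scheme}(b), we have $y=2$ and $X=2$.

The vertex $q$ therefore lies in a piece $H$. Since $H$ has minimum degree at least $2$, it contains the path $q'qww'$, and $q,w$ are adjacent $2$-vertices of $H$. Hence $\eps(H)\le4$. By Observation~\ref{scheme}(c), $\eps(H)=4$ and $d(H)=3$. Two links of $H$ are $qu$ and $wp$, so at most two edges leave $V(H)\cup\{u,p\}$. By Lemma~\ref{cut} there is no other piece. Thus the third link is $pp'$, and $H=K-\{u,p\}$.

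The graph $H$ has excess $4$ and contains the five vertices $q,w,q',w',p'$, so it is not a cycle. By Lemma~\ref{thread}(a), $q'$ and $w'$ are $3$-vertices of $H$, and hence of $K$. They are not adjacent, since otherwise the cycle $qww'q'$ would have only two ports in $H$. Exchanging the roles of $p$ and $q$, we see that $p'$ is also a $3$-vertex of $K$ and is not adjacent to $w'$.

Let $H_0$ be obtained from $H$ by replacing the path $q'qw$ by the edge $q'w$. Then $H_0$ is small, $\eps(H_0)=6$ and $\phi(H_0)=\phi(K)-1$. Both $w$ and $p'$ are $2$-vertices of $H_0$, so $H_0$ is not a cube with one edge subdivided once. By induction, applied to $w$, the vertices $q'$ and $w'$ have the same neighbours in $H_0$. In other words, they have the same two neighbours $s,t$ in $K-V(C)$.

By symmetry, $p'$ is also adjacent to $s$ and $t$. Since $s$ and $t$ are neighbours of $w'$, neither of them belongs to $\{p',q',w'\}$. Contracting $C$ now gives a $K_{3,3}$ with sides $\{p',q',w'\}$ and $\{s,t,C\}$, contrary to planarity.
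\end{proof}

We turn to the counterexample $G$, for which $\eps(G)\ge7$.

\begin{lemm}\label{notsub}
The graph $G$ has a $4^+$-vertex.
\end{lemm}

\begin{proof}
Suppose that $G$ has $n_2$ vertices of degree $2$, $n_3$ of degree $3$, and no others. Then $n_3$ is even, and $m(G)\le2n(G)-4$ becomes $n_3+2n_2\ge8$. By Lemma~\ref{rank},
\[
7\le\eps(G)\le12\lfloor n_3/4\rfloor+12-\tfrac72n_3-2n_2.
\]
This forces $4\mid n_3$ and $n_3+4n_2\le10$. Hence $n_2=0$ and $n_3=8$. Then $m(G)=2n(G)-4$, so all faces have length $4$ and $G$ is bipartite. The only cubic bipartite graph of order $8$ is the cube, which is not a counterexample.
\end{proof}

\begin{lemm}\label{four}
Let $v$ be a $4^+$-vertex of $G$, and take a decomposition in which $v$ is free. Then $v$ has degree $4$, no other vertex is free, and every piece has excess $6$ and exactly four ports.
\end{lemm}

\begin{proof}
All pieces are small, and~\eqref{id} gives $2y+3j+\sum_H\sigma(H)\le5$. If $j=0$, then at least $D\ge2$ pieces have three ports. By Observation~\ref{scheme}(a) their slacks sum to at least $4$, which is too much. So $j=1$, $y=1$, and every slack is $0$. In particular no piece is a cube, and every piece has excess $6$.

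No piece has three ports. This follows from Observation~\ref{scheme}(a) if there are several pieces, and a unique piece contains all the neighbours of $v$. Equation~\eqref{deg} now reads $0=(d_G(v)-4)+\sum_H(d(H)-4)$, and every term is nonnegative.
\end{proof}

Thus $G$ has maximum degree $4$. It is connected and has average degree less than $4$, so some $4$-vertex $v$ has a neighbour $u$ of degree at most $3$. Take a decomposition in which $v$ is free. By Lemma~\ref{four}, $u$ lies in a piece $H$ with $\eps(H)=6$ and $d(H)=4$. Then $u$ is a $2$-vertex of $H$, and $uv$ is its only link. Every $3^+$-vertex of $H$ has at most one link.

Let $R$ be the component of $G-V(H)$ that contains $v$. We claim that $H$ has four links, all leading to $R$. Another component, or a link with both ends in $H$, would account for at least two ports, leaving at most two edges between $R$ and $H$. Then $v$ would have a neighbour in $R$. The piece containing this neighbour would lie in $R$, so $R$ would contain a cycle. This contradicts Lemma~\ref{cut}, and the claim follows.

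We consider the two outcomes of Lemma~\ref{tight} for $H$ and $u$.

\begin{itemize}
\item \emph{$H$ is a cube in which $u$ subdivides an edge $pq$.} The component $R$ lies in a face of $H$ bounded by a cycle $puqq'p'$. The ports are $u$ and three of $p,q,q',p'$. Optimal sets of the cube are optimal sets of $H$. If $p$ and $q$ are both ports, take an optimal set $S$ containing both, by \ref{C1}. Otherwise we may assume that $q$ is not a port. By \ref{C2}, take an optimal set $S$ that contains $p$ and $q'$ and separates $q$ from $p'$; in $H-S$, the vertex $u$ is a leaf attached to $q$. In both cases each component of $H-S$ contains at most one port, contrary to Lemma~\ref{ports}.

\item \emph{The neighbours $p,q$ of $u$ in $H$ both have neighbourhood $\{u,s,t\}$ in $H$.} By Lemma~\ref{ports}, applied in $H$ to the cycles $upsq$ and $uptq$, both $s$ and $t$ are $3^+$-vertices of $H$. So each has at most one link. By Lemma~\ref{thread}(c), some optimal set $S$ of $H$ contains $p$ and $q$. The vertex $u$ has no neighbour in $H-S$, so by Lemma~\ref{ports} at least two ports lie outside $\{u,p,q\}$.

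If these ports are $s$ and $t$, put $R'=R$. Otherwise some port lies in a component of $H-\{u,p,q,s,t\}$. This component is adjacent to both $s$ and $t$, because $H$ is $2$-connected; let $R'$ be its union with $R$. In both cases $V(R')$ induces a connected subgraph that avoids $\{u,p,q,s,t\}$ and is adjacent to $u$, $s$ and $t$. Contracting it gives a $K_{3,3}$ with sides $\{p,q,R'\}$ and $\{u,s,t\}$, contrary to planarity.
\end{itemize}

So $G$ does not exist. This proves Theorem~\ref{gen}, and with it Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main5}}\label{sec5}

We use decompositions again, now with capacity $1$ for every piece. Put
\[
\rho(H)=125\phi(H)-36m(H)+19n(H).
\]
A $2$-connected graph $H\in\cP_5$ satisfies $3m(H)\le5n(H)-10$. We call it \emph{full} if equality holds, that is, if every face of a plane embedding has length $5$.

\begin{theo}\label{gen5}
Every critical graph $K\in\cP_5$ satisfies $\rho(K)\le50$. If $K$ is not full, then $\rho(K)\le36$.
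\end{theo}

For a critical graph $H\in\cP_5$ this gives
\[
125\phi(H)\le36m(H)-19n(H)+50\le21m(H)+6n(H),
\]
and Theorem~\ref{main5} follows from Lemma~\ref{basic}(a).

We prove Theorem~\ref{gen5} by induction on $\phi(K)$, starting with the subcubic case.

\begin{lemm}
Theorem~\ref{gen5} holds when $K$ is subcubic.
\end{lemm}

\begin{proof}
Let $K$ have $n_2$ vertices of degree $2$ and $n_3$ of degree $3$. The inequality $3m(K)\le5n(K)-10$ becomes $n_3+4n_2\ge20$, with equality exactly when $K$ is full. By Lemma~\ref{rank},
\[
\rho(K)\le125\bigl(\lfloor n_3/4\rfloor+1\bigr)-35n_3-17n_2\le125-\tfrac{15}{4}(n_3+4n_2)\le 50.
\]
If $n_3\equiv2\pmod4$, the rounding saves $\frac{125}{2}$, and $\rho(K)<0$. If $4\mid n_3$ and $K$ is not full, then $n_3+4n_2\ge24$, and $\rho(K)\le35$.
\end{proof}

Now let $K$ have a $4^+$-vertex $v$. We show that $\rho(K)\le36$. Take a decomposition in which $v$ is free, and let $\ell$ be the number of pieces. As $K$ is not a cycle, $\ell\ge1$. Put $\tau(H)=72-\rho(H)$ for each piece $H$. Since $m(Q)=j+y+2\ell$, we have
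\[
\rho(K)=125-T,\qquad\text{where }T=36j+17y+\sum_H\tau(H).
\]
We must prove that $T\ge89$.

By induction, $\tau(H)\ge22$ for every piece. If $v$ has two neighbours in $H$, then they lie on a common face of $H$. By the girth condition they are at distance at least $3$ in $H$, so this face has length at least $6$. Then $H$ is not full, and $\tau(H)\ge36$.

By Lemma~\ref{key}, $j\ge0$. If $j\ge2$, then $T\ge72+17=89$.

Suppose that $j=1$. If $\ell\ge2$, then $T\ge36+17+44$. If $y\ge2$, then $T\ge36+34+22$. If $\ell=y=1$, then all neighbours of $v$ lie in the only piece, and $T\ge36+17+36=89$.

Suppose that $j=0$. By~\eqref{deg} and Lemma~\ref{ports}, at least $D\ge2$ pieces have three ports, so $\ell\ge2$.
\begin{itemize}
\item If $\ell\ge4$, then $T\ge17+88$.
\item Let $\ell=3$. If $y\ge2$, then $T\ge34+66$. If $y=1$, then $v$ has two neighbours in some piece, and $T\ge17+44+36$.
\item Let $\ell=2$. Then both pieces have three ports, and $v$ has degree $4$. If $y\ge3$, then $T\ge51+44$. If $y=2$, then $v$ has two neighbours in some piece, and $T\ge34+22+36$. If $y=1$, then $Q$ has five edges, four of them at $v$. The fifth joins the two pieces, since $v$ is not a cut vertex. Hence $v$ has two neighbours in each piece, and $T\ge17+72=89$.
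\end{itemize}
In every case $T\ge89$. This proves Theorem~\ref{gen5}, and with it Theorem~\ref{main5}.

\end{document}
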